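\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\rep}{\mathrm{rep}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\title{Non-representable vertices of the polytope of all matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
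Ferroni and Fink found a valuative invariant of rank $3$ matroids on $19$ elements that is non-negative on representable matroids but not on all matroids. We determine every rank $r$ and size $n$ for which such an invariant exists: this happens exactly when $\min(r,n-r)=3$ and $n\ge11$, or $\min(r,n-r)\ge4$ and $n\ge9$. In all these cases the invariant can be taken to be a linear function of the Tutte polynomial. We also prove that, for $4\le r\le n-4$ and $n\to\infty$, almost no vertex of the polytope of all matroids comes from a representable matroid. Finally, we show that such invariants exist when the representable matroids are replaced by any proper class closed under restriction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Inequalities for matroid invariants are often proved first for representable matroids, where algebraic geometry is available, and only later in general. For a \emph{valuative} invariant one might hope to skip the second step. Indeed, by work of Derksen and Fink \cite{DF}, such an invariant is determined by its values on Schubert matroids, and these are representable.

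Ferroni and Fink \cite{FF} turned this hope into a question about a polytope. They attach a point to each matroid of rank $r$ on $n$ elements, so that valuative invariants become linear functions, and call the convex hull $\Omega_{r,n}$. Non-negativity always transfers from representable matroids to all matroids if and only if every vertex of $\Omega_{r,n}$ comes from a representable matroid. They showed that this fails for $\Omega_{3,19}$, and hence whenever $r\ge3$ and $n-r\ge16$ \cite[Theorem~6.1 and Remark~6.2]{FF}. Bonin \cite{Bon25,Bon26} has since identified many families of vertices, including all perfect matroid designs. Here we ask for which $(r,n)$ the failure occurs, and at how many vertices.

Our main result, Theorem~\ref{thm:main}, answers the first question completely. The polytope $\Omega_{r,n}$ has a vertex at which no matroid is representable, over any field, if and only if
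\begin{equation}\label{eq:range}
\min(r,n-r)=3\ \text{ and }\ n\ge11,\qquad\text{or}\qquad \min(r,n-r)\ge4\ \text{ and }\ n\ge9.
\end{equation}
Throughout this range, a linear inequality on the coefficients of the Tutte polynomial witnesses the failure. The pairs $(4,8)$, $(3,9)$, $(3,10)$ and their duals lie outside the range, even though they admit non-representable matroids. Section~\ref{sec:prelim} collects the notation and the earlier results that we use.

Section~\ref{sec:small} constructs the two minimal cases. The first is a matroid of rank $4$ on nine elements, together with an explicit invariant that is negative at this matroid and nowhere else. The second, in rank $3$ on eleven elements, only requires combining the description of sparse paving vertices in \cite[Section~5.2]{FF} with a theorem of Dumnicki et al.\ \cite{DFG} on line arrangements. Section~\ref{sec:sharp} proves that there are no other minimal cases, up to duality. It relies on Mayhew and Royle's computer classification of the non-representable matroids on eight elements \cite{MR}, and treats nine and ten elements by hand.

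Section~\ref{sec:many} takes up the second question. We show that for $4\le r\le n-4$ and large $n$, the proportion of vertices that come from a representable matroid is at most $2^{-\epsilon n^{3/2}}$, for an absolute constant $\epsilon>0$. We also show that every matroid has a parallel extension that sits alone at a vertex. This extends the theorem of Ferroni and Fink to algebraic matroids, and to every other proper class closed under restriction.

\section{Preliminaries}\label{sec:prelim}

We follow Oxley \cite{Oxl} for matroid terminology. \emph{Representable} always means representable over at least one field.

\subsection{The polytope and flags of flats}

Let $\mathcal M_{r,n}$ be the set of isomorphism classes of rank $r$ matroids on $n$ elements. We do not distinguish a matroid from its class. As in \cite[Section~3]{FF}, let $p_\M$ be the vector of coefficients of $\M$ in the basis of isomorphism classes of Schubert matroids, and let $\Omega_{r,n}$ be the convex hull of these points. The real valuative invariants on $\mathcal M_{r,n}$ are the linear functions of $p_\M$, and they include the constants \cite[Sections~2 and~4]{FF}.

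\begin{definition}
Let $\Omega^{\rep}_{r,n}$ be the convex hull of the points $p_\M$ with $\M\in\mathcal M_{r,n}$ representable. A vertex of $\Omega_{r,n}$ is \emph{representable} if it is one of these points. A valuative invariant on $\mathcal M_{r,n}$ is \emph{separating} if it is non-negative at every representable matroid and negative at some matroid.
\end{definition}

By hyperplane separation, a separating invariant exists if and only if $\Omega^{\rep}_{r,n}\ne\Omega_{r,n}$, that is, if and only if $\Omega_{r,n}$ has a non-representable vertex.

We will use a different system of coordinates. A \emph{flag} of $\M$ is a maximal chain of flats $F_0\subsetneq\dots\subsetneq F_r$, and its \emph{type} is $(|F_0|,|F_1\setminus F_0|,\dots,|F_r\setminus F_{r-1}|)$. The last entry is determined by the others, and we sometimes write $*$ for it. Let $\nu_\tau(\M)$ be the number of flags of type $\tau$.

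\begin{theorem}[{\cite[Theorem~1.4]{DF}, \cite[Theorem~3.3]{BK}}]\label{thm:flags}
The functions $\nu_\tau$ form a basis of the space of real valuative invariants on $\mathcal M_{r,n}$.
\end{theorem}

After a linear change of coordinates we may therefore take $p_\M=(\nu_\tau(\M))_\tau$.

\begin{remark}\label{rem:face}
Let $\mathcal A$ be a set of types. The matroids whose flags all have type in $\mathcal A$ are the zeros of the non-negative invariant $\sum_{\tau\notin\mathcal A}\nu_\tau$. Hence they are exactly the matroids on a face of $\Omega_{r,n}$. This way of producing faces, by forbidding flats, is used in \cite[Section~4.2]{FF} and \cite{Bon25}.
\end{remark}

\subsection{Duality, loops, and the Tutte polynomial}

Call an invariant on $\mathcal M_{r,n}$ \emph{Tutte-linear} if it is a linear combination of the coefficients of the Tutte polynomial $T_\M(x,y)$. Equivalently, it is a linear combination of the numbers of subsets of given size and rank. Constants are Tutte-linear, and Tutte-linear invariants are valuative \cite[Corollary~5.7]{AFR}.

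\begin{lemma}\label{lem:monotone}
Let $0\le s\le r$ and $0\le m-s\le n-r$.
\begin{enumerate}[\normalfont(a)]
\item There is a linear isomorphism $\Omega_{r,n}\to\Omega_{n-r,n}$ sending each $p_\M$ to $p_{\M^*}$.
\item The polytope $\Omega_{s,m}$ is isomorphic to a face of $\Omega_{r,n}$.
\item If $\mathcal M_{s,m}$ has a Tutte-linear separating invariant, then so do $\mathcal M_{m-s,m}$ and $\mathcal M_{r,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is in \cite[Section~4.3]{FF}, and the first claim of (c) follows from $T_{\M^*}(x,y)=T_\M(y,x)$. By duality and induction, it remains to treat $(r,n)=(s,m+1)$.

The matroids with a loop form a face by Remark~\ref{rem:face}. Adding a loop increases the first entry of every flag type by one and changes nothing else. This proves (b).

For (c), let $f(\N)=\phi(T_\N)$ be separating on $\mathcal M_{s,m}$, where $\phi\colon\mathbb R[x,y]\to\mathbb R$ is linear. Put
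\[
g(\M)=\phi\Bigl(\frac{T_\M(x,y)-T_\M(x,0)}{y}\Bigr)+K\,T_\M(2,0).
\]
If $\M=\N\oplus\U_{0,1}$, then $T_\M=yT_\N$ and $g(\M)=f(\N)$. If $\M$ is loopless, then $T_\M(2,0)\ge1$, so $g(\M)\ge0$ once $K$ is large. Thus $g$ is separating.
\end{proof}

\subsection{Three results on representability}

\begin{theorem}[Mayhew--Royle {\cite{MR}}; see also {\cite[Section~4.1]{BBFP}}]\label{thm:MR}
Up to isomorphism there are $44$ non-representable matroids on at most eight elements. All of them are sparse paving of rank $4$ on eight elements.
\end{theorem}

\begin{theorem}[Dumnicki et al.\ \cite{DFG}]\label{thm:DFG}
There is no field over which eleven lines in the projective plane have seventeen triple points.
\end{theorem}

\begin{theorem}[Nelson {\cite[Theorem~1.1 and the end of Section~3]{Nel}}]\label{thm:Nelson}
For $n\ge12$ there are at most $2^{n^3/4}$ representable matroids on $[n]$. For fixed $r$, the number of those having rank $r$ is $2^{O(n\log n)}$.
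\end{theorem}

\section{The smallest non-representable vertices}\label{sec:small}

Write $d_j(\M)$ for the number of dependent $j$-subsets of $\M$, and $u_j(\M)$ for the number of non-spanning $j$-subsets. Both are Tutte-linear.

\subsection{Rank four on nine elements}

Take three disjoint sets $A=\{a_i\}$, $B=\{b_j\}$ and $X=\{x_k\}$, each indexed by $\mathbb Z/3\mathbb Z$. Consider the eleven sets
\begin{equation}\label{eq:circuits}
A,\qquad B,\qquad \{a_i,b_j\}\cup(X\setminus\{x_k\})\quad\text{for } i+j+k=0.
\end{equation}
Their complements in $A\cup B\cup X$ have at least five elements. Any two complements share at most three elements, because distinct solutions of $i+j+k=0$ agree in at most one coordinate. By \cite[Proposition~2.1.24]{Oxl}, there is a paving matroid of rank $5$ whose hyperplanes of size at least five are these complements.

\begin{definition}
Let $\Lat\in\mathcal M_{4,9}$ be the dual of this paving matroid.
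\end{definition}

Thus the non-spanning circuits of $\Lat$ are the sets \eqref{eq:circuits}, and every five elements of $\Lat$ span.

\begin{proposition}\label{prop:nonrep}
The matroid $\Lat$ is not representable.
\end{proposition}

\begin{proof}
Suppose that the elements of $\Lat$ are vectors in $\mathbb F^4$. Since $A$ and $B$ are circuits, we may rescale so that $\sum_i a_i=\sum_j b_j=0$. For each $k$, define a $3\times3$ matrix $W^k$ by
\[
W^k_{ij}=\det(a_i,b_j,x_{k+1},x_{k+2}).
\]
Its rows and columns sum to zero, and $W^k_{ij}=0$ when $i+j+k=0$. Put $\varepsilon(0)=0$, $\varepsilon(1)=1$ and $\varepsilon(2)=-1$. The row sums give $W^k_{ij}=\gamma_{ik}\,\varepsilon(i+j+k)$ for some scalars $\gamma_{ik}$, and the column sums show that $\gamma_{ik}$ does not depend on $i$. The three matrices $(\varepsilon(i+j+k))_{i,j}$ add up to zero, so they span a space of dimension at most two. Hence there is a nontrivial relation $\sum_k\mu_kW^k=0$.

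The set $X$ is independent, so $\sum_k\mu_k\,x_{k+1}\wedge x_{k+2}$ is a nonzero bivector of the three-dimensional space $\langle X\rangle$. It therefore equals $y\wedge z$ for some independent $y,z\in\langle X\rangle$. The relation now reads
\[
\det(a,b,y,z)=0\qquad\text{for all } a\in A,\ b\in B.
\]
Since $A\cup X$ and $B\cup X$ span, there are $a\in A$ and $b\in B$ outside $\langle X\rangle$. By the last display, the hyperplane $\langle a,y,z\rangle$ contains $B$. It then equals $\langle b,y,z\rangle$, which likewise contains $A$. This is impossible, because $A\cup B$ spans.
\end{proof}

\begin{theorem}\label{thm:49}
On $\mathcal M_{4,9}$, the invariant
\[
f=24-d_4-2d_3+270\,(d_2+u_5)
\]
takes the value $-1$ at $\Lat$ and is non-negative at every other matroid. In particular, $f$ is separating and $p_\Lat$ is a non-representable vertex of $\Omega_{4,9}$.
\end{theorem}

\begin{proof}
We always have $d_4+2d_3\le\binom94+2\binom93=294$, so $f\ge0$ unless $d_2=u_5=0$. Assume therefore that $\M$ is simple and that its planes have at most four points. Then its lines have at most three points, and its $3$-point lines are pairwise disjoint.

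Let $\ell\le3$ be the number of $3$-point lines, and let $c$ be the number of $4$-element circuits. We have $d_3=\ell$ and $d_4=c+6\ell$, so
\[
f(\M)=24-c-8\ell.
\]
Every dependent $4$-set is a plane. Consequently an independent triple lies in at most one dependent $4$-set, and a $4$-element circuit meets each $3$-point line in at most one point.

Counting independent triples gives $4c+18\ell\le84-\ell$. So $c\le21$ if $\ell=0$, and $c\le16$ if $\ell=1$. If $\ell=3$, the three lines partition the ground set, and $c=0$. In these three cases $f(\M)\ge0$.

Now let $\ell=2$. Call the two lines $A$ and $B$, and let $X$ consist of the other three points. There are $18$ triples with exactly two points in $X$, and all are independent. A $4$-element circuit either has the form $\{a_i,b_j\}\cup(X\setminus\{x_k\})$ and contains two of these triples, or contains $X$ and three of these triples. Thus $c\le9$, and $f(\M)=8-c$ is negative only when there are nine circuits, all of the first form.

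In that case, record each of the nine circuits as $(i,j,k)$. Two of the circuits share at most two points, so two records agree in at most one coordinate. The records therefore form a Latin square of order $3$. Up to relabelling rows, columns and symbols, the only such square is $i+j+k=0$. Hence $\M\cong\Lat$, and $f(\Lat)=8-9=-1$.
\end{proof}

\subsection{Rank three on eleven elements}

The next statement is Theorem~\ref{thm:DFG} read on the sparse paving edge of \cite[Section~5.2]{FF}.

\begin{proposition}\label{prop:311}
The invariant $g=16-d_3+149\,(d_2+u_4)$ is separating on $\mathcal M_{3,11}$.
\end{proposition}

\begin{proof}
Suppose that $g(\M)<0$. Since $d_3\le165$, we have $d_2=u_4=0$. So $\M$ is simple, has no line with more than three points, and has $d_3\ge17$ lines with three points. It has $55-3d_3$ lines with two points. Each point is on an even number of these, so there cannot be exactly one. Hence $d_3=17$, and $\M$ is not representable, by Theorem~\ref{thm:DFG} and projective duality.

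To see that such a matroid exists, partition the edges of $K_6$ into five perfect matchings. Take the six vertices together with new points $q_1,\dots,q_5$. As $3$-point lines take $\{q_1,q_2,q_3\}$, $\{q_3,q_4,q_5\}$, and the fifteen sets formed by some $q_i$ and an edge of the $i$th matching.
\end{proof}

\section{The exact range}\label{sec:sharp}

We now show that $\Omega^{\rep}_{r,n}=\Omega_{r,n}$ for $(r,n)=(4,8)$, $(3,9)$ and $(3,10)$.

\subsection{Rank four on eight elements}

\begin{proposition}\label{prop:48}
We have $\Omega^{\rep}_{4,8}=\Omega_{4,8}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:MR}, it suffices to consider a sparse paving matroid $\M$, say with $c$ circuit-hyperplanes. It has $12c$ flags of type $(0,1,1,2,4)$, it has $6(56-4c)$ flags of type $(0,1,1,1,5)$, and it has no others. So $0\le c\le14$, and $p_\M$ is an affine function of $c$. The two extreme values are attained by the representable matroids $\U_{4,8}$ and $\AG(3,2)$.
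\end{proof}

\subsection{Simple matroids of rank three on ten points}

For a simple matroid $\N$ of rank $3$, let $t_i$ be the number of its $i$-point lines. If a point $e$ is marked, write $t_i=\alpha_i+\beta_i$, where $\alpha_i$ counts the lines through $e$. Let $\N^e$ be obtained by adding one element parallel to $e$.

\begin{lemma}\label{lem:affine}
As $\N$ ranges over the simple rank $3$ matroids on $m$ points, $p_\N$ and $p_{\N\oplus\U_{0,1}}$ are affine functions of $(t_i)_{i\ge3}$, and $p_{\N^e}$ is an affine function of $(\alpha_i,\beta_i)_{i\ge3}$.
\end{lemma}

\begin{proof}
The types of the flags through a given line depend only on its number of points and, in $\N^e$, on whether it contains $e$. So the flag numbers are linear in $(t_i)_{i\ge2}$, respectively in $(\alpha_i,\beta_i)_{i\ge2}$. The identities $\sum_i\binom i2t_i=\binom m2$ and $\sum_i(i-1)\alpha_i=m-1$ eliminate the terms with $i=2$.
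\end{proof}

\begin{proposition}\label{prop:ten}
If $\N\in\mathcal M_{3,10}$ is simple, then $p_\N\in\Omega^{\rep}_{3,10}$.
\end{proposition}

\begin{proof}
Let $k_1\ge\dots\ge k_j$ be the sizes of the lines with at least four points, and call $(k_1,\dots,k_j)$ the \emph{profile} of $\N$. By Lemma~\ref{lem:affine}, it suffices to write $(t_i)_{i\ge3}$ as a convex combination of the corresponding vectors of simple representable matroids. We do this in three steps.

\smallskip
\noindent\emph{Step (i): every profile occurs over $\mathbb R$ with $t_3=0$.}
Two lines share at most one point, so
\begin{equation}\label{eq:union}
k_1+\dots+k_h-\tbinom h2\le10\qquad\text{for all } h\le j.
\end{equation}
It follows that $j\le2$ if $k_1\ge6$, and that the profiles with $k_1=5$ are among $(5)$, $(5,4)$, $(5,5)$ and $(5,4,4)$. If no line has more than four points, let $\delta(x)$ be the number of $4$-point lines through $x$. Then
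\begin{equation}\label{eq:delta}
\sum_x\delta(x)=4j,\qquad \sum_x\binom{\delta(x)}2\le\binom j2.
\end{equation}
Since $\binom\delta2\ge2\delta-3$, we get $8j-30\le\binom j2$, which excludes $j=6$ and $j=7$. Counting pairs gives $6j\le45$. So $j\le5$ in all cases.

Take $j$ lines in the real projective plane, no three concurrent, and their $\binom j2$ intersection points. Each line carries $j-1\le4$ of these points. Add generic points to the $i$th line until it has $k_i$ points. By \eqref{eq:union} we now have at most ten points, and we add generic points of the plane to reach ten. A $3$-point line would consist of three intersection points, no two on the same chosen line, and this would require six lines. So $t_3=0$.

\smallskip
\noindent\emph{Step (ii): profiles with $k_1\ge5$.}
Let $L$ be a line with $k_1$ points and let $X$ be its complement. Any other line with $i$ points contains at least $\binom{i-1}2$ pairs from $X$. Therefore
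\[
t_3\le\binom{10-k_1}2-\sum_{h=2}^j\binom{k_h-1}2,
\]
with equality if every line through two points of $X$ contains a point of $L$. By Step~(i), it is enough to attain equality over $\mathbb R$ with the same profile.

For this we need a set $X$ of $10-k_1$ points in $\mathbb R^2$ that determines at most $k_1$ directions, and whose maximal collinear subsets of size at least three have sizes $k_2-1,\dots,k_j-1$. We then let $L$ consist of $k_1$ points at infinity, including all those directions. If $k_1\ge6$, the condition on directions is automatic, and $X$ exists because $j\le2$ and \eqref{eq:union} holds. If $k_1=5$, we use the following sets.
\begin{center}
\begin{tabular}{ll}
profile & $X$\\ \hline
$(5)$ & the vertices of a regular pentagon\\
$(5,4)$ & $(0,0),\ (1,0),\ (2,0),\ (0,1),\ (1,1)$\\
$(5,5)$ & four points on a line and one point off it\\
$(5,4,4)$ & the vertices and the centre of a square
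\end{tabular}
\end{center}

\smallskip
\noindent\emph{Step (iii): no line has more than four points.}
Here $t_4=j$ and $t_2+3t_3+6j=45$, so $3$ divides $t_2$. The lines through a point $x$ partition the other nine points. Hence $\delta(x)\le3$, and $x$ lies on a $2$-point line whenever $\delta(x)$ is even.

If $j=0$, this gives $t_2\ge5$, and so $t_2\ge6$. If $1\le j\le4$ and $t_2=0$, then every $\delta(x)$ is $1$ or $3$. By \eqref{eq:delta}, exactly $2j-5$ points have $\delta(x)=3$, and $0\le3(2j-5)\le\binom j2$, which forces $j=3$. If $j=5$, then \eqref{eq:delta} forces $\delta(x)=2$ for all $x$. A $3$-point line would then meet six distinct $4$-point lines, so $t_3=0$. Altogether,
\begin{equation}\label{eq:bounds}
t_3\le13,\ 12,\ 10,\ 9,\ 6,\ 0\qquad\text{for } j=0,1,2,3,4,5\text{ respectively}.
\end{equation}

The following representable configurations have no line with five points, and have the indicated values of $(t_3,t_4)$. Line arrangements with the first two of these values appear in \cite{DFG}.
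\begin{itemize}
\item $(13,0)$. In $\PG(2,5)$, take $(1,1,1)$ and the cyclic shifts of $(1,0,0)$, $(1,2,2)$ and $(1,0,2)$. Exactly three of these points lie on $x+y+z=0$, and on each cyclic shift of the lines $y=0$, $y=z$, $z=2x$ and $x+3y+4z=0$. The six remaining pairs are the cyclic shifts of $\{(1,1,1),(1,0,2)\}$ and $\{(1,2,2),(0,0,1)\}$. They contain no triangle, so they are $2$-point lines.
\item $(12,1)$. In $\PG(2,4)$, take a hyperoval and four points of a line disjoint from it. Each of the four points is on three secants.
\item $(9,3)$. Delete three collinear points from $\PG(2,3)$.
\item $(6,4)$. Delete three non-collinear points from $\PG(2,3)$.
\end{itemize}
Step~(i) supplies $(0,j)$ for $0\le j\le5$, and the midpoint of $(12,1)$ and $(9,3)$ is $(21/2,2)$. So the convex hull of these pairs contains every pair allowed by \eqref{eq:bounds}.
\end{proof}

\subsection{Nine points, one of them marked}

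\begin{lemma}\label{lem:nine}
Let $\N\in\mathcal M_{3,9}$ be simple. If $\N$ has a line with at least five points, or two lines with four points, then it is representable.
\end{lemma}

\begin{proof}
Call a line \emph{long} if it has at least three points. Suppose that a point $x$ is on at most one long line. Represent $\N\setminus x$ using Theorem~\ref{thm:MR}, and pass to an infinite extension field. Placing $x$ generically on its long line, or in the plane if it has none, represents $\N$. So we may assume that each point is on at least two long lines.

Suppose that a line $L$ has at least five points, and let $X$ be its complement. Every point of $L$ is on a line spanned by two points of $X$, so $X$ spans at least five lines. Hence $X$ consists of four points with no three collinear, and $|L|=5$. At most one point of $L$ is on two of the six lines spanned by $X$. Represent $X$ in $\mathbb R^2$ by a generic trapezoid if there is such a point, and by a generic quadrilateral otherwise. Represent $L$ by the appropriate points at infinity.

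Now let $A$ and $B$ be $4$-point lines. If they are disjoint, every other long line consists of the ninth point and one point from each of $A$ and $B$. Then $\N$ is represented by two real lines in perspective from a point.

It remains to treat $A\cap B=\{o\}$. Let $c_1,c_2$ be the points outside $A\cup B$, and let $D$ be the line through them. Form a bipartite graph $\Gamma$ on $(A\cup B)\setminus(D\cup\{o\})$ by joining $a\in A$ to $b\in B$ with colour $i$ whenever $\{a,b,c_i\}$ is a line. Its edges account for all long lines other than $A$, $B$ and $D$. The graph is simple and has at most six vertices, and its components are paths or cycles with alternating colours. So there is at most one cycle. Let $q\in\{2,3\}$ be half its length, and put $q=5$ if there is no cycle. In either case, every path component has fewer than $2q$ vertices.

In the projective plane over a field $\mathbb F$, put
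\[
o=(0,0,1),\qquad a(t)=(1,0,t),\qquad b(t)=(0,1,t),\qquad c_1=(1,-1,0).
\]
If $o\in D$, take $\mathbb F$ infinite of characteristic $q$, and set $c_2=(1,-1,1)$ and $\varphi(t)=t+1$. Otherwise take $\mathbb F=\mathbb C$ and a primitive $q$th root of unity $\zeta$, and set $c_2=(1,-\zeta,0)$ and $\varphi(t)=\zeta t$. The line through $a(s)$ and $b(t)$ contains $c_1$ exactly when $s=t$, and contains $c_2$ exactly when $s=\varphi(t)$. Hence the points $a(s)$ and $b(t)$ off the line $c_1c_2$ form infinitely many disjoint alternating cycles of length $2q$.

Embed the components of $\Gamma$ as induced subgraphs of distinct cycles, respecting sides and colours. When $o\notin D$, send the points of $D\cap A$ and $D\cap B$, if present, to $a(0)$ and $b(0)$. This represents $\N$.
\end{proof}

\begin{proposition}\label{prop:marked}
Let $\N\in\mathcal M_{3,9}$ be simple, with a marked point $e$. Then $(\alpha_i,\beta_i)_{i\ge3}$ lies in the convex hull $\mathcal R$ of the corresponding vectors of marked simple representable matroids in $\mathcal M_{3,9}$.
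\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nine}, we may assume that $\N$ has at most one $4$-point line and no longer line. No matroid in this proof has a line with five or more points, so we write vectors as $(\alpha_3,\beta_3,\alpha_4,\beta_4)$. We claim that $\mathcal R$ contains the rectangles
\begin{align*}
Q_0&=[0,4]\times[0,8]\times\{(0,0)\},\\
Q_1&=[0,1]\times[0,6]\times\{(2,0)\},\\
Q_2&=[0,4]\times[0,3]\times\{(0,2)\}.
\end{align*}
The corners of $Q_0$ come from $\U_{3,9}$, from four generic $3$-point lines through $e$, from $\AG(2,3)$, and from $\AG(2,3)$ with $e$ moved to generic position over an extension field.

For the other two rectangles, take three lines through a point $o$ of $\PG(2,3)$ and delete one point other than $o$. This is the ternary Reid geometry. Marking $o$ gives $(1,6,2,0)$, and marking another point of the shortened line gives $(4,3,0,2)$. Relaxing $3$-point lines produces the remaining corners of $Q_1$ and $Q_2$, and all these relaxations are representable by Lemma~\ref{lem:nine}. This proves the claim. By convexity, $\mathcal R$ also contains
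\begin{align*}
\tfrac12(Q_0+Q_1)&=[0,\tfrac52]\times[0,7]\times\{(1,0)\},\\
\tfrac12(Q_0+Q_2)&=[0,4]\times[0,\tfrac{11}2]\times\{(0,1)\}.
\end{align*}

Now return to $\N$. Clearly $\alpha_3\le4$. Each of the eight points of $\N\setminus e$ is on at most three $3$-point lines of $\N\setminus e$, so there are at most eight such lines. If $\N$ has no $4$-point line, its vector is therefore in $Q_0$. If it has a $4$-point line $L$ containing $e$, then $\alpha_3\le2$. Also $\beta_3\le7$, because $L\setminus\{e\}$ is a $3$-point line of $\N\setminus e$. So the vector is in $\frac12(Q_0+Q_1)$.

Finally, suppose that the $4$-point line $L$ misses $e$. A $3$-point line missing $e$ contains two of the four points outside $L\cup\{e\}$, so $\beta_3\le6$. If $\beta_3\le5$, the vector is in $\frac12(Q_0+Q_2)$. Assume that $\beta_3=6$. There are five points off $L$, so by parity each point of $L$ is on a $2$-point line. Thus $3t_3=30-t_2\le26$, which gives $\alpha_3\le2$.

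It remains to realize $(2,6,0,1)$ and $(0,6,0,1)$. Take the real points $(0,0)$, $(2,0)$, $(0,2)$, $(2,2)$ and the points at infinity of slopes $0,\infty,1,-1$. Choosing $e=(1,-1)$ gives the first vector, and choosing $e$ generically gives the second.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
For $0\le r\le n$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item Some valuative invariant on $\mathcal M_{r,n}$ is non-negative at all representable matroids and negative at some matroid.
\item Some Tutte-linear invariant on $\mathcal M_{r,n}$ has this property.
\item The polytope $\Omega_{r,n}$ has a non-representable vertex.
\item Either $\min(r,n-r)=3$ and $n\ge11$, or $\min(r,n-r)\ge4$ and $n\ge9$.
\end{enumerate}
\end{theorem}

\begin{proof}
We already know that (ii) implies (i), and that (i) is equivalent to (iii). By Lemma~\ref{lem:monotone}, we may assume that $r\le n-r$.

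(iv) $\Rightarrow$ (ii). Either $r=3$ and $n-r\ge8$, or $r\ge4$ and $n-r\ge5$. Apply Lemma~\ref{lem:monotone}(c) to Proposition~\ref{prop:311} or to Theorem~\ref{thm:49}, respectively.

(iii) $\Rightarrow$ (iv). Suppose that (iv) fails, and let $\M\in\mathcal M_{r,n}$. We show that $p_\M\in\Omega^{\rep}_{r,n}$. If $r\le2$, then $\M$ is representable. If $(r,n)=(4,8)$, use Proposition~\ref{prop:48}. Otherwise $r=3$ and $n\le10$, and we consider the simplification $\N$ of $\M$. If $\N$ has at most eight points, then $\M$ is representable by Theorem~\ref{thm:MR}. If it has ten points, use Proposition~\ref{prop:ten}. If it has nine points, then $\M$ is $\N$, $\N\oplus\U_{0,1}$, or $\N^e$ for some $e$. In these cases the claim follows from Proposition~\ref{prop:marked} and Lemma~\ref{lem:affine}.
\end{proof}

\section{Parallel extensions and the number of vertices}\label{sec:many}

When the parallel classes of a matroid have different sizes, flag types can tell its points apart. We use this to produce many vertices at once.

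\subsection{Almost all vertices are non-representable}

Grouping subsets by the sum of their elements, as we do next, is an idea of Graham and Sloane \cite{GS}. See \cite{BPP} for its use in counting sparse paving matroids.

\begin{proposition}\label{prop:cube}
Let $4\le s<k$ and $m=2k^2+\binom{k+1}2$. Then $\Omega_{s,m}$ has a face with $2^h$ vertices, where $h\ge\frac1{sk}\binom ks$.
\end{proposition}

\begin{proof}
By the pigeonhole principle, there is an integer $c$ such that the family $\mathcal H$ of $s$-subsets of $[k]$ with sum $c$ has size $h\ge\frac1{sk}\binom ks$. No two members of $\mathcal H$ share $s-1$ elements. So every $\mathcal K\subseteq\mathcal H$ is the set of circuit-hyperplanes of a sparse paving matroid of rank $s$ on $[k]$. Replace each point $i$ by a parallel class of size $w_i=2k+i$, and call the result $\M_{\mathcal K}\in\mathcal M_{s,m}$. Each flag of $\M_{\mathcal K}$ has one of the types
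\begin{align*}
&(0,w_{i_1},\dots,w_{i_{s-2}},w_{i_{s-1}},*) &&\text{with } i_1,\dots,i_{s-1}\text{ distinct},\\
&(0,w_{i_1},\dots,w_{i_{s-2}},w_{i_{s-1}}+w_{i_s},*) &&\text{with } \{i_1,\dots,i_s\}\in\mathcal H.
\end{align*}
Let $\mathcal F$ be the face that these types define through Remark~\ref{rem:face}.

We claim that every matroid $\M$ on $\mathcal F$ is isomorphic to some $\M_{\mathcal K}$. It is loopless, and each of its parallel classes has size $w_i\in(2k,3k]$ for some $i$. In a flag, each difference $F_j\setminus F_{j-1}$ is a union of parallel classes. It is one class if its size is some $w_i$. It is exactly two classes if its size is $w_i+w_{i'}$, since this number lies between $4k$ and $6k$.

As $s\ge4$, every rank $2$ flat therefore consists of two classes of different sizes. So all classes have different sizes. These sizes add up to $m=\sum_iw_i$, so each $w_i$ occurs exactly once, and we may label the classes by $[k]$. A flat of rank $j\le s-2$ consists of $j$ classes. A hyperplane consists either of $s-1$ classes, or of $s$ classes with total size $2ks+c$. In the latter case its set of labels belongs to $\mathcal H$. This proves the claim.

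For $H=\{i_1<\dots<i_s\}\in\mathcal H$, let $\nu_H$ count the flags of type $(0,w_{i_1},\dots,w_{i_{s-1}},*)$. The only member of $\mathcal H$ containing $\{i_1,\dots,i_{s-1}\}$ is $H$. Hence $\nu_H(\M_{\mathcal K})$ is $0$ if $H\in\mathcal K$ and $1$ otherwise. The linear map $(\nu_H)_{H\in\mathcal H}$ thus sends the points $p_{\M_{\mathcal K}}$ to $2^h$ distinct vertices of a cube. So none of these points is a convex combination of the others. Since their convex hull is $\mathcal F$, they are its vertices.
\end{proof}

\begin{theorem}\label{thm:almost-all}
There is a constant $\epsilon>0$ such that, for all sufficiently large $n$ and all $4\le r\le n-4$, the proportion of the vertices of $\Omega_{r,n}$ that are representable is at most $2^{-\epsilon n^{3/2}}$.
\end{theorem}

\begin{proof}
By duality we may assume that $r\le n/2$. Apply Proposition~\ref{prop:cube} with $s=\min(r,8)$ and $k=\lfloor\sqrt{n/6}\rfloor$. Then $m\le3k^2\le n/2\le n-r$. By Lemma~\ref{lem:monotone}(b), for large $n$ the polytope $\Omega_{r,n}$ has at least $2^{\eta n^{(s-1)/2}}$ vertices, where $\eta>0$ is an absolute constant.

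The number of representable vertices is at most the number of representable matroids in $\mathcal M_{r,n}$, which Theorem~\ref{thm:Nelson} bounds. For $4\le r\le7$, the proportion is therefore at most $2^{O(n\log n)-\eta n^{3/2}}$. For $r\ge8$, it is at most $2^{n^3/4-\eta n^{7/2}}$. We may take $\epsilon=\eta/2$.
\end{proof}

\subsection{Other classes of matroids}

\begin{theorem}\label{thm:universal}
Every matroid $\N$ can be extended, by adding parallel elements, to a matroid $\M$ such that $p_\M$ is a vertex and $\M$ is the only isomorphism class at that vertex.
\end{theorem}

\begin{proof}
The case of rank $0$ is trivial. Otherwise let $P_1,\dots,P_k$ be the parallel classes of $\N$, put $w=\max_i|P_i|$, and form $\M$ by enlarging $P_i$ to size $2^{i-1}w$.

Consider the face consisting of the matroids $\M'$ all of whose flag types occur in $\M$. Such an $\M'$ has as many loops as $\M$. Its parallel classes have sizes of the form $2^{i-1}w$, with total $(2^k-1)w$. Writing $2^k-1$ as a sum of powers of two takes at least $k$ terms, with equality only for the binary expansion. The number of rank $1$ flats is valuative \cite[Theorem~5.6]{BK}, so minimizing it on our face gives another face. This face contains $\M$, and every $\M'$ on it can be relabelled to have the same loops and parallel classes as $\M$. It suffices to show that $\M'=\M$ after this relabelling.

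A union of parallel classes is determined by its size. So every flat of $\M'$ is a flat of $\M$ of the same rank. Applying this to $\cl_{\M'}(S)$ gives $\rk_\M(S)\le\rk_{\M'}(S)$ for every set $S$. Conversely, let $e_1,\dots,e_j$ be independent in $\M'$. For $0\le i<j$, the set $\cl_{\M'}(\{e_1,\dots,e_i\})$ is a flat of $\M$ that misses $e_{i+1}$. Hence these elements are independent in $\M$ too, and $\M'=\M$.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $\mathcal C$ be a class of matroids that is closed under isomorphism and restriction, and is not the class of all matroids. For some $r$ and $n$, there is a valuative invariant on $\mathcal M_{r,n}$ that is non-negative on $\mathcal C$ and negative at some matroid.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} to a matroid $\N\notin\mathcal C$. The resulting $\M$ is not in $\mathcal C$ either, and a hyperplane strictly separates $p_\M$ from the points of all other isomorphism classes.
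\end{proof}

For instance, the corollary applies to the matroids that are algebraic over some field, since the V\'amos matroid is not algebraic \cite{IM}.

\section{Final remarks and questions}\label{sec:final}

\subsection{The polytope of the Tutte polynomial}

In \cite[Section~7.2]{FF} it is proposed to study the convex hull of the Tutte polynomials of the matroids in $\mathcal M_{r,n}$. This is a projection of $\Omega_{r,n}$ of dimension only $r(n-r)$. Theorem~\ref{thm:main} shows that it nevertheless has a non-representable vertex for exactly the same pairs $(r,n)$. By Theorem~\ref{thm:49}, the matroid $\Lat$ gives such a vertex and is determined by its Tutte polynomial.

\subsection{Rank three and connected examples}

Theorem~\ref{thm:almost-all} does not cover rank or corank $3$. There, a family like the one in Proposition~\ref{prop:cube} has only $2^{O(n)}$ members, which is too few to compare with Theorem~\ref{thm:Nelson}.

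\begin{question}
Does the proportion of representable vertices of $\Omega_{3,n}$ tend to $0$?
\end{question}

Our proof of Theorem~\ref{thm:main} passes from the minimal cases to the others by adding loops and coloops. We do not know whether this can always be avoided.

\begin{question}
For every $(r,n)$ in the range \eqref{eq:range}, is there a non-representable vertex of $\Omega_{r,n}$ that comes from a connected matroid?
\end{question}

\begin{thebibliography}{BBFP20}

\bibitem[AFR10]{AFR} F.~Ardila, A.~Fink, and F.~Rinc\'on, \emph{Valuations for matroid polytope subdivisions}, Canad. J. Math. \textbf{62} (2010), 1228--1245.

\bibitem[BBFP20]{BBFP} M.~Bamiloshin, A.~Ben-Efraim, O.~Farr\`as, and C.~Padr\'o, \emph{Common information, matroid representation, and secret sharing for matroid ports}, arXiv:2002.08108.

\bibitem[BK18]{BK} J.~E. Bonin and J.~P.~S. Kung, \emph{The $\mathcal G$-invariant and catenary data of a matroid}, Adv. in Appl. Math. \textbf{94} (2018), 39--70.

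\bibitem[Bon25]{Bon25} J.~E. Bonin, \emph{Characterizations of certain matroids by maximizing valuative invariants}, arXiv:2507.14720.

\bibitem[Bon26]{Bon26} J.~E. Bonin, \emph{Free products, extremal matroids, and a generalization of perfect matroid designs}, arXiv:2607.09972.

\bibitem[BPP15]{BPP} N.~Bansal, R.~A. Pendavingh, and J.~G. van der Pol, \emph{On the number of matroids}, Combinatorica \textbf{35} (2015), 253--277.

\bibitem[DF10]{DF} H.~Derksen and A.~Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. \textbf{225} (2010), 1840--1892.

\bibitem[DFG+16]{DFG} M.~Dumnicki, \L.~Farnik, A.~G\l\'owka, M.~Lampa-Baczy\'nska, G.~Malara, T.~Szemberg, J.~Szpond, and H.~Tutaj-Gasi\'nska, \emph{Line arrangements with the maximal number of triple points}, Geom. Dedicata \textbf{180} (2016), 69--83.

\bibitem[FF25]{FF} L.~Ferroni and A.~Fink, \emph{The polytope of all matroids}, arXiv:2502.20157.

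\bibitem[GS80]{GS} R.~L. Graham and N.~J.~A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem[IM75]{IM} A.~W. Ingleton and R.~A. Main, \emph{Non-algebraic matroids exist}, Bull. London Math. Soc. \textbf{7} (1975), 144--146.

\bibitem[MR08]{MR} D.~Mayhew and G.~F. Royle, \emph{Matroids with nine elements}, J. Combin. Theory Ser. B \textbf{98} (2008), 415--431.

\bibitem[Nel18]{Nel} P.~Nelson, \emph{Almost all matroids are nonrepresentable}, Bull. Lond. Math. Soc. \textbf{50} (2018), 245--248.

\bibitem[Oxl11]{Oxl} J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\end{thebibliography}

\end{document}
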